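\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}

\title{On Thom classes and Steenrod squares for Khovanov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectra $\X_l(L)$, $l\geq 0$, of Sarkar-Scaduto-Stoffregen all have the mod $2$
Khovanov homology of the link $L$ as their cohomology. Rajapakse computed $\Sq^2$ on
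these spectra and identified it, for odd $l$, with the operations of Sch\"utz. We give
a short proof. Each $\X_l(L)$ is a Thom spectrum over $\X_0(L)$, so its total Steenrod
square is that of $\X_0(L)$ followed by $(1+\beta_e+\beta_o)^l$, where $\beta_e$ and
$\beta_o$ are the even and odd Bocksteins. Sch\"utz's formulas differ from the even
formula of Lipshitz-Sarkar by the same products of Bocksteins.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Khovanov homologies}
Khovanov \cite{Kho} associates to a link $L\subset S^3$ a bigraded group $Kh_e(L)$
which categorifies the Jones polynomial. By changing signs in the differential,
Ozsv\'ath-Rasmussen-Szab\'o \cite{ORS} obtain a second invariant, the odd Khovanov
homology $Kh_o(L)$. The two complexes agree modulo $2$, so $Kh(L;\F)$ carries two
Bockstein homomorphisms $\beta_e$ and $\beta_o$. Putyra-Shumakovitch \cite{PS} have
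studied these operations together with their sum
\[
  \beta:=\beta_e+\beta_o .
\]

\subsection{Khovanov spectra}
Lipshitz-Sarkar \cite{LSa} realize $Kh_e(L)$ as the cohomology of a spectrum $\X_0(L)$.
Building on \cite{LLS}, Sarkar-Scaduto-Stoffregen \cite{SSS} place it in a sequence
$\X_l(L)$, $l\geq0$, in which the signs of the odd theory act by reflecting $l$
coordinates. The cohomology of $\X_l(L)$ is $Kh_e(L)$ or $Kh_o(L)$ according to the
parity of $l$. Rajapakse showed that the homotopy type sees more than this parity.

\begin{theorem}[{compare \cite[Theorem 1.1]{Raj}}]\label{thm:T34}
The spectrum $\X_l(T_{3,4})$ is a wedge of Moore spectra if and only if
$l\equiv1,2\pmod 4$. In particular $\X_l(T_{3,4})\not\simeq\X_{l+2}(T_{3,4})$ for all $l$.
\end{theorem}

This result, like those of \cite{Raj} on mirrors, split unions and mutation, rests on a
computation of the second Steenrod square.

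\subsection{Steenrod squares}
Write $\Sq^i_{(l)}$ for the $i$th Steenrod square of $\X_l(L)$, regarded as an operation
on $Kh(L;\F)$. Lipshitz-Sarkar \cite{LSb} found a combinatorial formula for
$\Sq^2_{(0)}$. Sch\"utz \cite{Sch} inserted the odd signs into this formula in two ways,
obtained link invariants $\Sq^2_0$ and $\Sq^2_1$, and asked how they relate to the odd
spectra. The main theorem of \cite{Raj} gives the answer, and our purpose is to prove it
more simply.

\begin{theorem}[Rajapakse \cite{Raj}]\label{thm:main}
The following hold for every link, and more generally for every signed Burnside functor
or signed cubical flow category.
\begin{enumerate}
\item[(a)] The operation $\Sq^2_{(l)}$ depends only on $l \bmod 4$, and
  $\sum_{l=0}^3\Sq^2_{(l)}=0$.
\item[(b)] We have $\Sq^2_{(1)}=\Sq^2_1$ and $\Sq^2_{(3)}=\Sq^2_0$.
\item[(c)] For every $l$, the operation $\Sq^2_{(l)}$ is given on cochains by explicit
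  formulas, namely those of Theorem \ref{thm:formula} and Proposition \ref{prop:Q}.
\end{enumerate}
\end{theorem}

The proof in \cite{Raj}, the only one we know of, builds a map from $\X_l(L)$ to an
Eilenberg-MacLane space cell by cell. It evaluates the resulting obstruction through a
calculus of twisted tubes in permutohedra. We compare the different values of $l$ with
one another instead, which can be done for all Steenrod squares at once.

\begin{theorem}\label{thm:twist}
In the same generality, for all $i,l\geq0$,
\[
  \Sq^i_{(l)}=\sum_{j=0}^{i}\binom{l}{j}\,\beta^{j}\,\Sq^{i-j}_{(0)} .
\]
In particular,
\begin{equation}\label{eq:four}
  \Sq^2_{(l)}=\Sq^2_{(0)}+\,l\,\beta\beta_e+\binom l2\beta^2
  =\Sq^2_{(0)}+
  \begin{cases}
    0 & l\equiv0\pmod 4,\\
    \beta_o\beta_e & l\equiv1\pmod 4,\\
    \beta_o\beta_e+\beta_e\beta_o & l\equiv2\pmod 4,\\
    \beta_e\beta_o & l\equiv3\pmod 4.
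  \end{cases}
\end{equation}
\end{theorem}

Theorem \ref{thm:twist} is Thom's classical formula for the squares of a Thom class,
applied to a double cover of $\X_0(L)$. The double cover is the unified spectrum of
Sarkar-Scaduto-Stoffregen, who already describe $\X_0(L)$ and $\X_1(L)$ as its quotients
by two involutions \cite[Theorems 1.5 and 1.6]{SSS}.

Theorems \ref{thm:twist} and \ref{thm:main}(a) use only the construction of the spectra
and textbook topology. For parts (b) and (c) we also quote the even formula of
Lipshitz-Sarkar (Theorem \ref{thm:LS} below), which involves none of the odd signs and
is the starting point of Sch\"utz's definition. The method of \cite{Raj} rederives that
formula along the way, whereas we need only its statement. We use no result of
\cite{Raj}. We do not repeat the computer tabulation of knots up to $11$ crossings given
there; by \eqref{eq:four}, it requires only the even square and the two Bocksteins.

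Theorem \ref{thm:twist} also gives $\Sq^4_{(l+4)}=\Sq^4_{(l)}+\beta^4$. This suggests a
way to test whether $\X_l(L)$ depends only on $l\bmod 4$, as asked in \cite{Raj}.

\begin{question}
Is there a link for which $\Sq^4_{(l)}$ and $\Sq^4_{(l)}+\beta^4$ have different ranks?
\end{question}

\section{Outline of argument and review of Thom classes}\label{sec:thom}

The argument has three steps.
\begin{enumerate}
\item Write $\X_l$ as the Thom spectrum of $l$ copies of one line bundle. Its Steenrod
  squares are then determined by those of $\X_0$ and one operator $w$ of degree one.
\item Compare $\Sq^1$ on $\X_0$ and $\X_1$ to find that $w=\beta$.
\item Subtract the Lipshitz-Sarkar cochain from Sch\"utz's, and recognize the difference
  as a representative of $\beta\beta_e$ or $\beta\beta_e+\beta^2$.
\end{enumerate}
We begin with the topology needed for the first step. In this section all coefficients
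are in $\F$.

Let $C_2=\{1,\tau\}$. A \emph{free $C_2$-complex} is a based CW complex $Z$ with an
involution $\tau$ which fixes the base vertex and permutes the other cells freely. Let
$J=[-1,1]$, let $S^l_-$ be the sphere $J^l/\partial J^l$ with $\tau$ acting by negation,
and put
\[
  Z_l:=S^l_-\wedge_{C_2}Z,\qquad\text{so that } Z_0=Z/C_2 .
\]
The complex $Z_l$ has one cell $J^l\times c$ for each nonbasepoint cell $c$ of $Z_0$.
The reduced cellular chain complex of $S^l_-$ is a single copy of $\F$, in degree $l$.
Hence
\[
  \widetilde C_*(Z_l)=\widetilde C_*(S^l_-)\otimes_{\F[C_2]}\widetilde C_*(Z)
  =\widetilde C_{*-l}(Z_0).
\]
So the bijection of cells induces an isomorphism
$\Phi_l:\widetilde H^*(Z_0)\to\widetilde H^{*+l}(Z_l)$, which is natural for equivariant
cellular maps.

\begin{proposition}\label{prop:thom}
For every free $C_2$-complex $Z$ there is a linear map
$w:\widetilde H^*(Z_0)\to\widetilde H^{*+1}(Z_0)$ such that, for all $i,l\geq 0$,
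\[
  \Phi_l^{-1}\Sq^i\Phi_l=\sum_{j=0}^i\binom lj\,w^j\Sq^{i-j}.
\]
\end{proposition}

\begin{proof}
Give $S^\infty$ the antipodal action and let $Z'=S^\infty_+\wedge Z$. The projection
$Z'\to Z$ is an equivariant cellular map of free $C_2$-complexes and a homotopy
equivalence. By the equivariant Whitehead theorem \cite[Chapter I]{May} it is an
equivariant homotopy equivalence. It therefore induces equivalences $Z'_l\to Z_l$
compatible with $\Phi_l$, and it suffices to treat $Z'$.

Let $E=S^\infty\times_{C_2}Z$ and $E_0=S^\infty\times_{C_2}\{*\}$, and let $\lambda$ be
the real line bundle of the double cover $S^\infty\times Z\to E$. The disk bundle of
$\lambda^{\oplus l}$ is $J^l\times_{C_2}(S^\infty\times Z)$. Thus $Z'_0=E/E_0$, and
$Z'_l$ is the Thom space of $\lambda^{\oplus l}$ over the pair $(E,E_0)$.

Let $U$ be the Thom class. The Thom isomorphism $x\mapsto xU$ is natural, so it can be
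computed on cellular cochains, one cell $c$ at a time. There it is the unique isomorphism
from $H^*(c,\partial c)=\F$ to $H^{*+l}(J^l\times c,\partial(J^l\times c))=\F$. Hence
$\Phi_l(x)=xU$. The total square of $U$ is $U$ times the total Stiefel-Whitney class of
$\lambda^{\oplus l}$ \cite[\S8]{MS}, so the Cartan formula gives
\[
  \Sq(xU)=(1+w_1(\lambda))^l\,\Sq(x)\,U .
\]
Take $w$ to be multiplication by $w_1(\lambda)$ on $H^*(E,E_0)$.
\end{proof}

\section{Signed Burnside functors and their realizations}

\subsection{Signed Burnside functors}
Order the cube $\{0,1\}^n$ coordinatewise and put $|u|=\sum_iu_i$. The following unpacks
the notion of a strictly unitary $2$-functor from the cube to the signed Burnside
category \cite[\S3]{SSS}.

\begin{definition}
A \emph{signed Burnside functor} $F$ consists of
\begin{itemize}
\item a finite set $F(u)$ of \emph{generators}, of degree $|u|$, for each vertex $u$;
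\item a finite set of \emph{arrows} $y\to x$ for all $u>v$, $y\in F(u)$, $x\in F(v)$;
\item an associative composition of arrows such that, for $u>v>v'$, each arrow from
  $F(u)$ to $F(v')$ factors uniquely through $F(v)$;
\item a \emph{sign} $\sigma(a)\in\F$ for each arrow $a$, additive under composition.
\end{itemize}
\end{definition}

A signed cubical flow category in the sense of \cite{Raj} gives such data, the arrows
being the components of its moduli spaces.

Suppose an arrow $p$ lies over an edge $u>v$ of the cube which changes the $i$th
coordinate. Its \emph{index} is $\iota(p)=v_1+\dots+v_{i-1}\in\Z$, and the standard sign
assignment is $s(p)=\iota(p)\bmod 2$. Put $S=s+\sigma$. Integer valued functions on the
generators form two cochain complexes, with differentials
\[
  (d_e\phi)(y)=\sum_{p:y\to x}(-1)^{s(p)}\phi(x),\qquad
  (d_o\phi)(y)=\sum_{p:y\to x}(-1)^{S(p)}\phi(x),
\]
where $p$ runs over the arrows out of $y$ which lower degree by one. They have the same
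mod $2$ cohomology $H^*(F;\F)$, and $\beta_e,\beta_o$ denote their Bocksteins. For the
functor of a link diagram \cite[\S5]{SSS} they are the even and odd Khovanov complexes,
up to a degree shift which we suppress.

\subsection{Realizations}
We recall the construction of \cite{LLS} and \cite[\S4]{SSS}. Ignoring signs, choose a
spatial refinement of $F$ of some large dimension $k$. It provides a box
$B_x\subset\mathbb R^k$ for each generator $x$. For each chain $u_0>\dots>u_m$ and each
$t\in[0,1]^{m-1}$, it also provides sub-boxes $B_a(t)\subset B_y$ with disjoint interiors,
indexed by the arrows $a:y\to x$ from $F(u_0)$ to $F(u_m)$. These vary continuously with
$t$. On the faces of $[0,1]^{m-1}$ they are given by omitting a vertex of the chain, or by
breaking the chain at a vertex and composing. Let $\rho_{a,t}:B_a(t)\to B_x$ be the
rescaling.

For a compact based $C_2$-space $T$, set
\[
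  G_T(u)=\bigvee_{x\in F(u)}T\wedge(B_x/\partial B_x).
\]
To a chain and a parameter $t$ as above, assign the map $G_T(u_0)\to G_T(u_m)$ given by
\begin{equation}\label{eq:box}
  (\theta,b)\longmapsto\bigl(\tau^{\sigma(a)}\theta,\ \rho_{a,t}(b)\bigr)
  \qquad\text{for } b\in B_a(t),
\end{equation}
with all other points sent to the basepoint. Since signs are additive, this is a homotopy
coherent diagram. Adjoin an object which receives a morphism from each nonzero vertex,
send it to a point, and let $Y(T)$ be the homotopy colimit of the extended diagram.

For $T=S^l_-$, the maps \eqref{eq:box} are the box maps with boxes $J^l\times B_x$ in
which a sign acts by reflecting the first $l$ coordinates. Thus
\[
  \X_l(F)=\Sigma^{-k-l}\,Y(S^l_-)
\]
is the spectrum of \cite[Remarks 4.26 and 5.6]{SSS}. By \cite[\S4]{SSS}, the space
$Y(S^l_-)$ is a CW complex with one cell $J^l\times B_x\times P_u$ for each $x\in F(u)$,
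where $P_u$ is a $|u|$-dimensional ball depending only on $u$. Different refinements give
spectra which are equivalent by maps matching these cells. The cellular differential is
$d_e$ for even $l$ and $d_o$ for odd $l$, as negation on $J^l$ has degree $(-1)^l$. It is
through these cells that $\Sq^i_{(l)}$ acts on $H^*(F;\F)$.

\section{The signed realizations are Thom spaces}

\begin{lemma}\label{lem:cover}
The space $Z:=Y(C_{2+})$ is a free $C_2$-complex, and for every $l$ there is a
homeomorphism $Y(S^l_-)\cong Z_l$ matching the cells of each generator.
\end{lemma}

\begin{proof}
The space $Z$ realizes the unsigned functor with generators $C_2\times F(u)$ and arrows
$(g,a):(g,y)\to(\tau^{\sigma(a)}g,x)$. Its cells are $\{g\}\times B_x\times P_u$, and
multiplication on the first factor permutes them freely. The canonical homeomorphism
$T\wedge_{C_2}C_{2+}\cong T$ turns $\tau$ on $C_{2+}$ into $\tau$ on $T$. By
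\eqref{eq:box}, it follows that $T\wedge_{C_2}G_{C_{2+}}\cong G_T$ as homotopy coherent
diagrams. A homotopy colimit is formed by smashing with the spaces $[0,1]^m_+$ and taking
wedges and quotients, and $T\wedge_{C_2}(-)$ commutes with all of these. So
$T\wedge_{C_2}Z\cong Y(T)$. For $T=S^l_-$, the cell of $x$ on either side is
$J^l\times B_x\times P_u$.
\end{proof}

\begin{remark}
The lemma holds equally for the $l$-signed cubical realizations used in \cite{Raj}, so we
need no comparison of the two models. There, by definition, each cell is $J^l$ times the
cell for $l=0$, and the attaching map along a component $a$ of a moduli space is
$\tau^{\sigma(a)}$ times the attaching map for $l=0$. Putting $C_2$ in place of $J^l$
gives $Z$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
By Lemma \ref{lem:cover} and Proposition \ref{prop:thom}, there is an operator $w$ on
$H^*(F;\F)$ with $\Sq^i_{(l)}=\sum_j\binom ljw^j\Sq^{i-j}_{(0)}$. The operation $\Sq^1$ is
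the Bockstein of the integral cellular complex, so $\Sq^1_{(0)}=\beta_e$ and
$\Sq^1_{(1)}=\beta_o$. The case $i=l=1$ therefore reads $\beta_o=\beta_e+w$, that is,
$w=\beta$.

For \eqref{eq:four}, note that $\beta_e^2=\beta_o^2=0$, so $\beta\beta_e=\beta_o\beta_e$
and $\beta^2=\beta_o\beta_e+\beta_e\beta_o$. Modulo $2$, the pair
$\bigl(l,\binom l2\bigr)$ runs periodically through $(0,0),(1,0),(0,1),(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Both claims can be read off from \eqref{eq:four}.
\end{proof}

\section{Boundary matchings and a formula for \texorpdfstring{$\Sq^2$}{Sq2}}

We now write \eqref{eq:four} on cochains. Fix a homogeneous mod $2$ cocycle $\mu$. In this
section and the next, $x,y,z$ are generators of degrees $|\mu|$, $|\mu|+1$, $|\mu|+2$, and
sums are taken modulo $2$.

\subsection{The even formula}
For each $y$, the number of arrows $p:y\to x$ with $\mu(x)=1$ is even. Choose a
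\emph{boundary matching}, that is, a partition of these arrows into ordered pairs
$(p^-,p^+)$ for each $y$.

\begin{definition}[\cite{LSb,LOS}]
The graph $\Gamma(z)$ has a vertex $(p,q)$ for each chain
$z\xrightarrow{q}y\xrightarrow{p}x$ with $\mu(x)=1$. It has two kinds of edges.
\begin{itemize}
\item Each arrow $I:z\to x$ with $\mu(x)=1$ gives an \emph{interval edge}, which joins the
  two factorizations of $I$.
\item Each arrow $q:z\to y$ and each pair $(p^-,p^+)$ at $y$ give a \emph{matching edge}
  $\eta$, directed from $(p^-,q)$ to $(p^+,q)$. We write $q_\eta$ and $p^\pm_\eta$ for
  these arrows, and put $\Delta_\eta t=t(p_\eta^-)+t(p_\eta^+)$ for $t\in\{s,\sigma,S\}$.
\end{itemize}
\end{definition}

Every vertex lies on one edge of each kind, so $\Gamma(z)$ is a union of cycles in which
the two kinds alternate. Orient each cycle arbitrarily. Put $\phi_\eta=1$ if $\eta$ points
forward and $\phi_\eta=0$ if it points backward. If the cycle leaves $\eta$ at the vertex
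$(p^{\mathrm{out}}_\eta,q_\eta)$, then
\begin{equation}\label{eq:out}
  t(p_\eta^{\mathrm{out}})=t(p^-_\eta)+\phi_\eta\,\Delta_\eta t .
\end{equation}

The ends $(p_1,q_1)$, $(p_2,q_2)$ of an interval edge $I$ go around the two sides of a
square in the cube. We can therefore number them so that, for some integers $a<b$,
\begin{equation}\label{eq:indices}
  \iota(q_1)=a,\quad \iota(p_1)=b-1,\qquad \iota(q_2)=b,\quad \iota(p_2)=a .
\end{equation}
The \emph{standard frame assignment} is $f(I)=a(b-a-1)=ab\in\F$.

For $t\in\{s,S\}$ and an $\F$-valued function $g$ on interval edges, define a cochain by
\begin{equation}\label{eq:sq}
  \sq[t,g](z)=\#\{\text{cycles of }\Gamma(z)\}+\sum_Ig(I)
  +\sum_\eta\phi_\eta\,(1+\Delta_\eta t).
\end{equation}
Here and below, $I$ and $\eta$ run over the interval edges and matching edges of
$\Gamma(z)$. The last sum counts the forward edges whose two ends have the same sign.

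\begin{theorem}[{Lipshitz-Sarkar \cite[Theorem 2]{LSb}}]\label{thm:LS}
For any boundary matching and any orientations of the cycles, $\sq[s,f]$ is a cocycle
representing $\Sq^2_{(0)}[\mu]$.
\end{theorem}

The statement in \cite{LSb} is for links; for arbitrary framed flow categories see
\cite{JLS} and \cite[\S3]{LOS}. These papers use the flow category model of $\X_0$, which
\cite{LLS} identifies with the cubical and box models, cell for cell. Note that $\sigma$
plays no part in Theorem \ref{thm:LS}.

\subsection{The correction terms}
Define two cochains by
\[
  \kappa_1(z)=\sum_\eta\sigma(q_\eta)\,(1+\Delta_\eta s),\qquad
  \kappa_2(z)=\sum_\eta\sigma(q_\eta)\,\Delta_\eta\sigma .
\]

\begin{lemma}\label{lem:sums}
\leavevmode
\begin{enumerate}
\item[(i)] For any function $g$ of the matched pairs, the cochain
  $z\mapsto\sum_\eta g(p_\eta^-,p_\eta^+)$ is a coboundary.
\item[(ii)] The cochains $\kappa_1$ and $\kappa_2$ are cocycles representing
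  $\beta\beta_e[\mu]$ and $\beta^2[\mu]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sum over $\eta$ is a sum over the arrows $q:z\to y$ and the pairs at $y$. So the cochain
in (i) is the coboundary of $y\mapsto\sum_{\text{pairs at }y}g(p^-,p^+)$.

The difference $d_e-d_o$ has a term $\pm2$ for each arrow with $\sigma=1$, and no other
terms. Hence, for any mod $2$ cocycle $\nu$ of any degree, $\beta[\nu]$ is represented by
the cocycle
\[
  W\nu:\ c\longmapsto\sum_{p:c\to c'}\sigma(p)\,\nu(c').
\]
Since $(W\mu)(y)=\sum_{\text{pairs at }y}(\sigma(p^-)+\sigma(p^+))$, we have
$\kappa_2=WW\mu$. Next let $\tilde\mu$ be the lift of $\mu$ with values $0$ and $1$. A pair
at $y$ contributes $\pm2$ to $(d_e\tilde\mu)(y)$ if $s(p^-)=s(p^+)$, and $0$ otherwise. So
$\beta_e[\mu]$ is represented by $\nu(y)=\sum_{\text{pairs at }y}(1+s(p^-)+s(p^+))$, and
$\kappa_1=W\nu$.
\end{proof}

\begin{theorem}\label{thm:formula}
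For every $l\geq0$, the class $\Sq^2_{(l)}[\mu]$ is represented by the cocycle
\[
  \sq[s,f]+l\,\kappa_1+\binom l2\kappa_2 .
\]
\end{theorem}

\begin{proof}
Combine \eqref{eq:four}, Theorem \ref{thm:LS} and Lemma \ref{lem:sums}(ii).
\end{proof}

\section{Agreement with earlier formulas}

\subsection{Sch\"utz's operations}
For $\varepsilon\in\F$, Sch\"utz \cite{Sch} defines $\Sq^2_\varepsilon[\mu]$ to be the class
of $\sq[S,f_\varepsilon]$, where $f_\varepsilon$ is obtained from $f$ by the following rule
\cite[\S2.2]{Sch}. Let $I$ have ends $(p_1,q_1)$ and $(p_2,q_2)$, in either order. The rule
involves an auxiliary parameter $\delta\in\F$, which will drop out.
\[
\begin{array}{cccc|l}
  \sigma(p_1)&\sigma(q_1)&\sigma(p_2)&\sigma(q_2)&\ f_\varepsilon(I)+f(I)\\ \hline
  0&0&0&0&\ 0\\
  1&0&1&0&\ 1\\
  0&1&0&1&\ s(q_1)+s(q_2)=1+s(p_1)+s(p_2)\\
  1&1&0&0&\ \delta+s(p_1)\\
  0&0&1&1&\ \delta+s(p_2)\\
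  1&0&0&1&\ \delta+\varepsilon+s(p_2)\\
  0&1&1&0&\ \delta+\varepsilon+s(p_1)\\
  1&1&1&1&\ s(p_1)+s(p_2)
\end{array}
\]
Recall that $\sigma(I)=\sigma(p_1)+\sigma(q_1)=\sigma(p_2)+\sigma(q_2)$. The eight rows are
the values of a single expression:
\begin{equation}\label{eq:frame}
\begin{gathered}
  f_\varepsilon(I)+f(I)=\sigma(I)+h(p_1,q_1)+h(p_2,q_2),\\
  \text{where}\quad h(p,q)=\sigma(q)\bigl(s(p)+\delta+(1+\varepsilon)(1+\sigma(p))\bigr).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Each vertex lies on exactly one interval edge, so \eqref{eq:sq} and \eqref{eq:frame} give
\[
  \sq[S,f_\varepsilon](z)+\sq[s,f](z)
  =\sum_{(p,q)}h(p,q)+\sum_I\sigma(I)+\sum_\eta\phi_\eta\,\Delta_\eta\sigma .
\]
Grouping the vertices by matching edges, we find
\[
  \sum_{(p,q)}h(p,q)
  =\sum_\eta\sigma(q_\eta)\bigl(\Delta_\eta s+(1+\varepsilon)\Delta_\eta\sigma\bigr).
\]
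Each interval edge begins at the vertex where its cycle leaves a matching edge. Hence
$\sum_I\sigma(I)=\sum_\eta(\sigma(p_\eta^{\mathrm{out}})+\sigma(q_\eta))$, and by
\eqref{eq:out},
\[
  \sum_I\sigma(I)+\sum_\eta\phi_\eta\,\Delta_\eta\sigma
  =\sum_\eta\sigma(q_\eta)+\sum_\eta\sigma(p^-_\eta).
\]
Adding the last two displays,
\[
  \sq[S,f_\varepsilon](z)
  =\sq[s,f](z)+\kappa_1(z)+(1+\varepsilon)\,\kappa_2(z)+\sum_\eta\sigma(p_\eta^-).
\]
The final sum is a coboundary by Lemma \ref{lem:sums}(i). What remains is the cocycle of
Theorem \ref{thm:formula}, with $l=1$ if $\varepsilon=1$ and with $l=3$ if $\varepsilon=0$.
\end{proof}

\subsection{Rajapakse's cycle formulas}
Theorem \ref{thm:formula} already computes $\Sq^2_{(l)}$. We check that it also gives the
formulas in the shape they take in \cite{Raj}.

Let $C$ be a cycle of $\Gamma(z)$, with matching edges $\eta_j$ ($j\in\Z/r$) in cyclic
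order, and put $a_j=\iota(q_{\eta_j})$. Let $N_+$ and $N_-$ be the numbers of forward and
backward matching edges of $C$ with $\Delta_\eta\sigma=1$.\footnote{In \cite{Raj} this
condition is written $\Delta S=1$, without a definition of $\Delta S$. We read it as a
change of $\sigma$. If it meant a change of $s+\sigma$, then $N_+-N_-$ would be odd
whenever $r$ is odd.} In our notation, the two formulas of \cite{Raj} are
\begin{align*}
  \overline Q_l(C)={}&1+\sum_ja_ja_{j+1}\\
  &+\sum_ja_j+\#\{j:\phi_{\eta_j}=1,\ a_{j-1}>a_j\}+\#\{j:\phi_{\eta_j}=0,\ a_{j-1}<a_j\}\\
  &+l\sum_j\sigma(q_{\eta_j})(1+\Delta_{\eta_j}s)
   +\Bigl\lfloor\frac l2\Bigr\rfloor\frac{N_+-N_-}{2},\\[4pt]
  Q_l(C)={}&\overline Q_l(C)+\sum_j\max(a_j,a_{j+1})
   +\sum_j\max\bigl(\iota(p^-_{\eta_j}),\iota(p^+_{\eta_j})\bigr).
\end{align*}

\begin{proposition}\label{prop:Q}
Both $z\mapsto\sum_C\overline Q_l(C)$ and $z\mapsto\sum_CQ_l(C)$ represent
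$\Sq^2_{(l)}[\mu]$.
\end{proposition}

\begin{proof}
We compare with Theorem \ref{thm:formula}, discarding the coboundaries of Lemma
\ref{lem:sums}(i). The first line of $\overline Q_l$ gives the first two terms of
$\sq[s,f]$.

Let $\chi_j$ be $1$ if $a_j<a_{j+1}$ and $0$ otherwise. By \eqref{eq:indices},
$s(p^{\mathrm{out}}_{\eta_j})=a_{j+1}+\chi_j$. Using \eqref{eq:out}, the second line is
\[
  \sum_j(a_j+\chi_{j-1}+\phi_{\eta_j})
  =\sum_{\eta\subset C}\bigl(s(p_\eta^{\mathrm{out}})+\phi_\eta\bigr)
  =\sum_{\eta\subset C}\phi_\eta(1+\Delta_\eta s)+\sum_{\eta\subset C}s(p_\eta^-).
\]
This gives the third term of $\sq[s,f]$ and a coboundary.

The third line begins with $l\kappa_1$. For its last term, label each vertex $(p,q)$ by
$\sigma(p)+\sigma(q)$. The label changes exactly along the $N_++N_-$ counted edges, and in
going around $C$ it rises from $0$ to $1$ along half of them. So $(N_+-N_-)/2$ is the
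number of forward counted edges minus the number of rising ones. Modulo $2$, this counts
those which are forward or rising but not both, that is, those whose tail has label $1$.
Thus
\[
  \frac{N_+-N_-}{2}
  =\sum_{\eta\subset C}\bigl(\sigma(q_\eta)+\sigma(p^-_\eta)\bigr)\Delta_\eta\sigma ,
\]
which gives $\kappa_2$ and a coboundary. Since $\lfloor l/2\rfloor\equiv\binom l2$, the
claim for $\overline Q_l$ follows.

We pass to $Q_l$ as in \cite{Raj}. Its last sum is a coboundary. By \eqref{eq:indices},
$\max(a_j,a_{j+1})$ is the sum of $\binom{\iota(p)+1}{2}+\binom{\iota(q)+1}{2}$ over the two
ends of the corresponding interval edge. When we regroup by matching edges, the terms in
$q$ cancel and the terms in $p$ form a coboundary.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Computations}

With \eqref{eq:four}, the examples in the introduction of \cite{Raj} follow by hand from
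known facts about homology and the even spectrum. We use one consequence of the
Whitehead-Chang classification \cite[\S11]{Bau}: a finite spectrum whose integral
cohomology lies in three consecutive degrees, and is free in the lowest of them, is a wedge
of Moore spectra if and only if its $\Sq^2$ vanishes.

\begin{proof}[Proof of Theorem \ref{thm:T34}]
The even and odd homologies of $T_{3,4}=8_{19}$ are tabulated in \cite[Figure 1]{PS}. The
criterion above applies in each quantum grading $j$. For $j\neq11$, the mod $2$ homology
occupies at most two adjacent degrees, so $\Sq^2$ vanishes. For $j=11$ the groups are
\[
\begin{array}{c|ccc}
  i&2&3&4\\ \hline
  Kh_e^{i,11}&0&\Z/2&\Z\\
  Kh_o^{i,11}&\Z&0&\Z/2
\end{array}
\]
So the mod $2$ homology has a basis $x_2,x_3,x_4$, with $\beta_ex_2=x_3$, $\beta_ox_3=x_4$
and $\beta_ox_2=0$. By \cite[Theorem 1]{LSb}, $\Sq^2_{(0)}x_2=x_4$. Now \eqref{eq:four}
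shows that $\Sq^2_{(l)}x_2$ equals $x_4,0,0,x_4$ for $l\equiv0,1,2,3$ respectively.
\end{proof}

\begin{example}[{Mirrors; compare \cite[Theorems 1.2 and 1.4]{Raj}}]
Mirroring dualizes the even spectrum \cite{LLS} and the odd complex \cite{LP}, and $\Sq^2$
on a dual spectrum is the transpose of $\Sq^2$. So on $m(T_{3,4})$ we have
$\Sq^2_{(0)}=\beta_e\beta_o\neq0$ and $\beta_o\beta_e=0$. Thus $\Sq^2_{(l)}$ is nonzero
exactly for $l\equiv0,1$, and $\X_l(m(T_{3,4}))$ is not dual to $\X_l(T_{3,4})$ for any odd
$l$. Moreover, $\X_1^{-11}(m(T_{3,4}))$ is not the wedge of the reduced spectra in gradings
$-12$ and $-10$. Those have mod $2$ cohomology only in degrees $\{-4,-3\}$ and $\{-2\}$, so
their $\Sq^2$ vanishes.
\end{example}

\begin{example}[{Split unions; compare \cite[Theorems 1.3 and 1.5]{Raj}}]
A split union of two nonsplit alternating links has free odd homology (see
\cite[\S2.1]{Kar}). Then $\beta_o=0$, so $\Sq^2_{(l)}=\Sq^2_{(0)}$ for all $l$. The even
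spectrum is the smash product of those of the two pieces \cite{LLS}, on which $\Sq^2$
vanishes for degree reasons. By the Cartan formula,
\[
  \Sq^2_{(l)}(x\otimes y)=\beta_ex\otimes\beta_ey .
\]
This is nonzero on $T_{2,3}\sqcup T_{2,3}$ and zero on its mutant
$(T_{2,3}\# T_{2,3})\sqcup U$, so every $\X_l$ distinguishes the two links. For odd $l$,
both $\Sq^1$ and $\Sq^2$ vanish on $\X_l(T_{2,3})$, so
$\X_l(T_{2,3}\sqcup T_{2,3})\not\simeq\X_l(T_{2,3})\wedge\X_l(T_{2,3})$.
\end{example}

\end{document}
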